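\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\e}{_\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Id}{\mathrm{I}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tn}{\tilde\nabla}
\newcommand{\hj}{\hat\jmath}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\capty}{cap}
\DeclareMathOperator{\sgn}{sgn}
\allowdisplaybreaks

\title{Optimal approximation of thin Neumann waveguides with transversal walls by $\delta'$-interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Neumann Laplacian on a tube of width $\eps$ in $\R^n$ divided by any number of transversal walls. The walls are at least $\ell$ apart and carry arbitrary open windows. We approximate the resolvent in norm by that of a one-dimensional operator with $\delta'$-interactions, and we find the exact order of the worst-case error for all $n\ge2$ and $\eps,\ell\in(0,1]$. In the plane the error is $O(\eps)$ regardless of the walls. In higher dimensions a uniform approximation exists as $\eps\to0$ if and only if $\eps^2|\ln\ell|\to0$ ($n=3$) or $\eps^{n-1}\ell^{3-n}\to0$ ($n\ge4$). For one wall and $n=2,3$ the optimal error is $\eps^{3/2}$. These results sharpen and extend a theorem of Cardone and Khrabustovskyi.
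\end{abstract}

\section{Introduction}

This paper concerns the accuracy with which a one-dimensional solvable model can describe a thin waveguide. The model is the \emph{$\delta'$-interaction} of strength $\beta$ at a point $p$, that is, the coupling
\[
v'(p-0)=v'(p+0),\qquad v(p+0)-v(p-0)=\beta v'(p);
\]
see \cite{AGHH}. It arises as a limit of Schr\"odinger operators with carefully tuned potentials \cite{CS,ENZ}, and this mechanism also works on thin manifolds \cite{EP}.

Cardone and Khrabustovskyi \cite{CK} showed that for $\beta\ge0$ geometry alone suffices. They took a Neumann tube in $\R^n$ with cross-section $S\e=\eps S$ and one transversal wall, whose window $D\e$ is a small copy of a fixed Lipschitz domain. If $\gamma\e:=\capty(D\e)/|S\e|\to\gamma$, the limit is a $\delta'$-interaction of strength $4/\gamma$. Their main theorem \cite[Theorem 2.1]{CK} gives the norm resolvent rates\footnote{The term $|\gamma\e-\gamma|$ appears in the proof, though not in the statement, in the arXiv version of \cite{CK}.}
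\begin{equation}\label{old}
\eps^{1/2}|\ln\eps|+|\gamma\e-\gamma|\ \ (n=2),\qquad
\eps^{1/2}+|\gamma\e-\gamma|\ \ (n\ge3),\qquad
\eps^{1/2}+\gamma\e^{-1/2}\ \ (\gamma=\infty).
\end{equation}
Operator estimates were later obtained for geometric approximations of $\delta$-interactions \cite{KP} and for Neumann sieves \cite{K1,K2}. For thin networks with resonant junctions, where the edges have length of order one, errors $O(\eps)$, or $O(\eps|\ln\eps|)$ in the plane, are known \cite{CEK,CW}. We know of no published improvement of \eqref{old} itself.

We allow any number of walls, at mutual distances at least $\ell$, with arbitrary open windows. No relation between $\ell$ and $\eps$ is assumed. We construct non-negative strengths for which the norm resolvent error is at most a constant times the following quantity.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
 & \eps\le\ell\le1 & \ell\le\eps\\ \hline
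n=2 & \eps(\eps/\ell)^{1/2} & \eps\\
n=3 & \eps(\eps/\ell)^{1/2} & \min\{1,\ \eps+\eps^2\ln(\eps/\ell)\}\\
n=4 & \eps(\eps/\ell)^{1/2}(1+\ln(\ell/\eps))^{1/2} & \min\{1,\ \eps+\eps^3/\ell\}\\
n\ge5 & \eps(\eps/\ell)^{1/(n-2)} & \min\{1,\ \eps+\eps^{n-1}\ell^{3-n}\}
\end{array}
\]
The constant does not depend on the walls or the windows (Theorem~\ref{th1}). Every entry is optimal: there is a waveguide for which no choice of non-negative $\delta'$-interactions gives a better order (Theorem~\ref{th2}). If $n=2$ or $\ell\ge\eps$, the spectra of the resolvents are within $O(\eps^2)$ of each other (Theorem~\ref{th3}).

Our strengths depend on $\eps$. If one keeps both the geometry and the limit operator of \cite{CK}, the three rates in \eqref{old} improve to
\[
\eps|\ln\eps|+|\gamma\e-\gamma|,\qquad \eps+|\gamma\e-\gamma|,\qquad \gamma\e^{-1},
\]
respectively (Theorem~\ref{th4}).

Walls closer than $\eps$ interact strongly and cannot be treated one at a time. We read the strengths off a single harmonic function that carries unit flux along the whole waveguide. The key observation is that this function can be chosen monotone along the axis, whatever the windows are. Monotonicity yields a Hardy-type inequality whose constant does not depend on the windows.

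Several ingredients are classical. Harmonic coordinates are a standard tool in homogenization \cite{Koz,OZ}. For one wall our strength is the added resistance of a diaphragm, familiar in physics \cite{Sk}. The comparison of fluxes with gradients is the method of Prager and Synge \cite{PS}; see \cite{DR} for two-sided energy bounds in thin networks. Our example for small $\ell$ is modelled on the non-local effects of thin fibres \cite{BB}, which are known to be absent in two dimensions \cite{BC}.

\subsection*{Applications}

Take an infinite tube with identical walls at the integers, and let the strength $\beta^0$ of a single wall stay above a positive constant. The spectrum of the corresponding $\delta'$-comb is $\{k^2:|\cos k-\frac12\beta^0k\sin k|\le1\}$, see \cite[Chapter III.3]{AGHH}. It contains the points $(\pi m)^2$ and, for large $m$, no $k^2$ with $k/\pi\in[m+\frac14,m+\frac34]$. The map $\lambda\mapsto(1+\lambda)^{-1}$ sends these intervals to intervals of length of order $m^{-3}$. By Theorem~\ref{th3} and Proposition~\ref{local}, the Neumann Laplacian therefore has at least $c\eps^{-2/3}$ spectral gaps for small $\eps$.

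\medskip
Section~\ref{sec2} contains the precise statements, Section~\ref{sec3} two abstract lemmas, and Section~\ref{sec4} the proofs.

\section{Setting of the problem and the main results}\label{sec2}

Let $n\ge2$ and let $S\subset\R^{n-1}$ be a bounded connected Lipschitz domain containing the origin. Let $\eps,\ell\in(0,1]$ and $S\e=\eps S$. Points of $\R^n$ are written $x=(\tilde x,z)$.

Let $\Omega=(L_-,L_+)$ be a bounded or unbounded interval. Let $Z\subset\Omega$ be such that distinct points of $Z\cup\{L_-,L_+\}$ are at least $\ell$ apart. For each $p\in Z$ choose a non-empty open set $D_p\subset S\e$. We call
\[
\Omega\e=\big(S\e\times(\Omega\setminus Z)\big)\cup\bigcup_{p\in Z}\big(D_p\times\{p\}\big)
\]
an \emph{$(\eps,\ell)$-waveguide}. The components of $\Omega\setminus Z$, and the cylinders over them, are its \emph{chambers}. A function lies in $H^1(\Omega\e)$ if and only if it is $H^1$ in the chambers, with finite total norm, and its two traces agree on each window $D_p$.

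We divide the Lebesgue measures on $S\e$ and $\Omega\e$ by $|S\e|$. We write $\av{u}(z)$ for the mean of $u(\cdot,z)$ over $S\e$, and $u^\perp=P^\perp u=u-\av u$. The inclusion $J:L^2(\Omega)\to L^2(\Omega\e)$ is then an isometry, and $J^*u=\av u$. Up to this normalization, $J$ and $J^*$ are the identification operators of \cite{CK}.

Let $0\le V\e\in L^\infty(\Omega\e)$ and $0\le V\in L^\infty(\Omega)$, and put $\nu\e=\|V\e-V\|_{L^\infty(\Omega\e)}$. The operator $\A\e$ is generated by the form $\int_{\Omega\e}(|\nabla u|^2+V\e|u|^2)$ on $H^1(\Omega\e)$. For $\beta=(\beta_p)_{p\in Z}$ with $\beta_p\in[0,\infty]$, the operator $\A^\beta$ in $L^2(\Omega)$ is generated by
\[
\mathfrak a^\beta[v,v]=\int_{\Omega\setminus Z}\big(|v'|^2+V|v|^2\big)\,dz+\sum_{p\in Z}\beta_p^{-1}|[v]_p|^2,\qquad [v]_p=v(p+0)-v(p-0).
\]
The form domain consists of those $v\in H^1(\Omega\setminus Z)$ for which this is finite; $\beta_p=0$ means the constraint $[v]_p=0$. We set
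\[
\RR\e=(\A\e+\Id)^{-1},\qquad \RR^\beta=(\A^\beta+\Id)^{-1}.
\]

We now choose the strengths. A \emph{harmonic coordinate} is a real function $h$, of class $H^1$ on each bounded part of $\Omega\e$, such that
\begin{itemize}
\item[(H1)] $\int_{\Omega\e}\nabla h\cdot\nabla\varphi=0$ for all $\varphi\in H^1(\Omega\e)$ that vanish for $z$ outside a compact subset of $\Omega$;
\item[(H2)] $\av{\partial_zh}=1$;
\item[(H3)] $h(\tilde x,a)\le h(\tilde x,b)$ for all $\tilde x\in S\e$ and all $a<b$ in $\Omega\setminus Z$.
\end{itemize}

\begin{proposition}\label{exist}
Every $(\eps,\ell)$-waveguide has a harmonic coordinate.
\end{proposition}

Fix any harmonic coordinate and put
\begin{equation}\label{beta}
\beta_p=[\av h]_p\in[0,\infty).
\end{equation}

For $\Lambda\ge1$ let $g_\alpha(\Lambda)$ equal $1$, $1+\ln\Lambda$ or $\Lambda^\alpha$ according as $\alpha<0$, $\alpha=0$ or $\alpha>0$. If $\ell\le\eps$, we define
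\[
\theta=\eps,\qquad \eta=\min\{1,\ \eps^2g_{n-3}(\eps/\ell)\}.
\]
If $\ell\ge\eps$, we define
\[
\theta=\eps\cdot\begin{cases}(\eps/\ell)^{1/2},&n=2,3,\\ (\eps/\ell)^{1/2}(1+\ln(\ell/\eps))^{1/2},&n=4,\\ (\eps/\ell)^{1/(n-2)},&n\ge5,\end{cases}\qquad \eta=\theta^2 .
\]
In all cases $\eps^{3/2}\le\theta\le\eps$ and $\theta^2\le\eta\le1$. Unless stated otherwise, $C$ and $c$ are positive constants that depend only on $S$ and on an upper bound for $V$.

\begin{theorem}\label{th1}
For every $(\eps,\ell)$-waveguide, with $\beta$ given by \eqref{beta},
\begin{align}
\|\RR\e-J\RR^\beta J^*\|&\le C(\theta+\eta)+\nu\e,\label{main1}\\
\|J^*\RR\e J-\RR^\beta\|&\le C\eta+\nu\e.\label{main2}
\end{align}
\end{theorem}

The bound \eqref{main1} also holds for the operators $\RR\e J-J\RR^\beta$ and $J^*\RR\e-\RR^\beta J^*$ estimated in \cite{CK}, since $J^*J=\Id$. Its order cannot be improved, even if the interaction points may be moved.

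\begin{theorem}\label{th2}
Let $V\e=V=0$. For all $\eps,\ell\in(0,1]$ there is a bounded $(\eps,\ell)$-waveguide such that
\[
\|\RR\e J-J(\A'+\Id)^{-1}\|\ge c(\theta+\eta)
\]
whenever $\A'$ is the Neumann Laplacian on $\Omega$ with finitely many $\delta'$-interactions, placed at arbitrary points and having arbitrary strengths in $[0,\infty]$.
\end{theorem}

For the spectra, the term $\theta$ can be replaced by $\eps^2$. Here $\dist_{\rm H}$ is the Hausdorff distance.

\begin{theorem}\label{th3}
In the setting of Theorem~\ref{th1},
\[
\dist_{\rm H}\big(\sigma(\RR\e),\sigma(\RR^\beta)\big)\le C(\eps^2+\eta)+\nu\e .
\]
If $\Omega$ is bounded, the same bound holds for $\sup_k|(\lambda_k(\A\e)+1)^{-1}-(\lambda_k(\A^\beta)+1)^{-1}|$, where the eigenvalues are listed in increasing order with multiplicity.
\end{theorem}

For well separated walls the strengths can be computed one at a time. Let $\beta_p^0$ be the number \eqref{beta} for the tube $S\e\times\R$ in which only the wall at $p$ is kept.

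\begin{proposition}\label{local}
The number $\beta^0_p$ does not depend on the choice of harmonic coordinate. If $\ell\ge\eps$, then $|\beta_p-\beta_p^0|\le C\eps e^{-c\ell/\eps}$. There is $C_0=C_0(S)$ such that Theorems~\ref{th1} and~\ref{th3} hold with $\beta^0$ in place of $\beta$ whenever $\ell\ge C_0\eps(1+|\ln\eps|)$.
\end{proposition}

Finally we return to the geometry of \cite{CK}. Let $\Omega\ni0$ and $V$ be fixed, and let $Z=\{0\}$ and $\ell=\min\{1,|L_-|,L_+\}$, so that $\theta=o(\eps)$. Let $D_0=d\e\tilde D$, where $0<d\e\le\eps$ and $\tilde D$ is a fixed Lipschitz domain. The smallest closed ball containing $\tilde D$ is assumed to be centred at the origin and to lie in $S$. Put $\gamma\e=\capty(D_0\times\{0\})/|S\e|$. The capacity is the Dirichlet integral of the capacitary potential, taken in $\R^n$ if $n\ge3$ and in the unit disc if $n=2$.

\begin{theorem}\label{th4}
In this setting let $V\e=V$ and let $\eps$ be small; the constants may also depend on $\Omega$, $V$ and $\tilde D$. The strength $\beta^0=\beta^0_0$ satisfies
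\begin{equation}\label{beta-cap}
\beta^0=\frac4{\gamma\e}+O(\eps)\quad(n\ge3),\qquad
\beta^0=\frac4{\gamma\e}-\frac{2|S|}{\pi}\,\eps|\ln\eps|+O(\eps)\quad(n=2).
\end{equation}
For every $\beta\in[0,\infty]$,
\begin{equation}\label{two-sided}
cE-C\theta\le\|\RR\e J-J\RR^\beta\|\le C(E+\theta),\qquad E=\Big|\frac1{1+\beta}-\frac1{1+\beta^0}\Big|.
\end{equation}
Consequently, for $\gamma\in[0,\infty]$,
\begin{equation}\label{new}
\|\RR\e J-J\RR^{4/\gamma}\|\le C\begin{cases}\eps|\ln\eps|+|\gamma\e-\gamma|,&\gamma<\infty,\ n=2,\\ \eps+|\gamma\e-\gamma|,&\gamma<\infty,\ n\ge3,\\ \gamma\e^{-1},&\gamma=\infty.\end{cases}
\end{equation}
\end{theorem}

For $V\e\ne V$ one adds $\nu\e$ to the upper bounds. The sharpness of \eqref{new} is discussed in Remark~\ref{sharp}.

\section{Abstract framework}\label{sec3}

\subsection{A Hardy-type inequality}

The next lemma is a version of the boundedness criterion for Hardy--Steklov operators of Heinig and Sinnamon \cite{HS}. We give a direct proof, since our functions need not be continuous.

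\begin{lemma}\label{hardy}
Let $M\subset\R$ be a bounded Borel set. Let $h_-\le h_+$ be real Borel functions on $M$ with
\[
(b-a)\big(h_+(a)-h_-(b)\big)\le K\qquad\text{for all }a<b\text{ in }M,
\]
where $K\ge0$. Put $I_t=\{y\in M:h_-(y)\le t\le h_+(y)\}$. Then
\[
\int_\R\Big(\int_{I_t}|f(y)|\,dy\Big)^2dt\le\pi^2K\|f\|^2_{L^2(M)}.
\]
\end{lemma}

\begin{proof}
Let $y\in I_t$, $a_t=\inf I_t$ and $b_t=\sup I_t$. If $a\in I_t$ and $a<y$, then $t\le h_+(a)$, so $(y-a)(t-h_-(y))\le K$. Hence $(y-a_t)(t-h_-(y))\le K$. In the same way $(b_t-y)(h_+(y)-t)\le K$. Thus $AB\le K$, where
\[
A=\sqrt{(y-a_t)(b_t-y)},\qquad B=\sqrt{(t-h_-(y))(h_+(y)-t)}.
\]
Moreover $\int_{I_t}A^{-1}dy\le\pi$ and $\int_{h_-(y)}^{h_+(y)}B^{-1}dt\le\pi$. By the Cauchy--Schwarz inequality,
\[
\Big(\int_{I_t}|f|\,dy\Big)^2\le\pi\int_{I_t}|f|^2A\,dy\le\pi K\int_{I_t}|f|^2B^{-1}dy .
\]
Integrate in $t$ and apply Tonelli's theorem.
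\end{proof}

\subsection{Distance between spectra}

\begin{lemma}\label{spec}
Let $J:\mathcal H\to\mathcal H\e$ be an isometry of infinite-dimensional Hilbert spaces, and let $P^\perp=\Id-JJ^*$. Let $\RR$ and $\RR\e$ be bounded non-negative operators in $\mathcal H$ and $\mathcal H\e$. Then
\[
\dist_{\rm H}\big(\sigma(\RR\e)\cup\{0\},\sigma(\RR)\cup\{0\}\big)\le\|J^*\RR\e J-\RR\|+\|P^\perp\RR\e P^\perp\|.
\]
If both operators are compact, their $k$th largest eigenvalues differ by at most the same amount.
\end{lemma}

\begin{proof}
Put $T=J^*\RR\e^{1/2}$. Then $TT^*=J^*\RR\e J$, and $\RR\e-T^*T=\RR\e^{1/2}P^\perp\RR\e^{1/2}$ has norm $\|P^\perp\RR\e P^\perp\|$. The operators $TT^*$ and $T^*T$ have the same non-zero spectrum, with multiplicities. A self-adjoint perturbation moves the spectrum, and each ordered eigenvalue, by at most its norm.
\end{proof}

\section{Proofs of the main results}\label{sec4}

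It suffices to consider real functions. Integrals without a domain are over $\Omega\e$. The symbols $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2$, and $\tn$ is the gradient in $\tilde x$. We usually omit $J$.

\subsection{Transversal modes}

Let $\phi_0=1,\phi_1,\dots$ be an orthonormal basis of Neumann eigenfunctions of $S\e$, with eigenvalues $0=\omega_0^2<\omega_1^2\le\dots$. Then $\omega_1^2=\lambda_S\eps^{-2}$ with $\lambda_S>0$. We write $u_k=\av{u\phi_k}$. One has
\begin{equation}\label{poinc}
\|u^\perp\|\le\eps\lambda_S^{-1/2}\|\tn u\|,\qquad\text{hence}\qquad \|P^\perp\RR\e P^\perp\|=\|P^\perp\RR\e^{1/2}\|^2\le\eps^2/\lambda_S .
\end{equation}
By a \emph{density} we mean a function $\mu\in L^2(S\e)$ with $\mu\ge0$ and $\av\mu=1$.

\begin{lemma}
Let $\mu$ be a density, $m\in\{0,1,2,3\}$, $\Lambda\ge1$, $r>0$ and $\tilde x\in S\e$. Then
\begin{align}
\sum_{0<\eps\omega_k\le\Lambda}\omega_k^{-m}\mu_k^2&\le C\eps^mg_{n-1-m}(\Lambda),\label{sum1}\\
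\sum_{k\ge1}\omega_k^{-m}e^{-r\omega_k}|\mu_k\phi_k(\tilde x)|&\le C\eps^m\begin{cases}g_{n-1-m}(\eps/r),&r\le\eps,\\ e^{-cr/\eps},&r\ge\eps.\end{cases}\label{sum2}
\end{align}
\end{lemma}

\begin{proof}
The Neumann heat kernel of $S$ is bounded by $Ct^{-(n-1)/2}$ for $t\le1$, see \cite[Section 2.4]{Da}. Taking $t=\Lambda^{-2}$ and rescaling, we get
\begin{equation}\label{weyl}
\sum_{\eps\omega_k\le\Lambda}\phi_k(\tilde x)^2\le C\Lambda^{n-1}.
\end{equation}
Since $\mu_k^2\le\av{\mu\phi_k^2}$, the same bound holds for the sum of $\mu_k^2$, and therefore for the sum of $|\mu_k\phi_k(\tilde x)|$. Now sum over the blocks $\lambda_S^{1/2}\le\eps\omega_k\le1$ and $2^i<\eps\omega_k\le2^{i+1}$, $i\ge0$. The $i$th block contributes at most $C\eps^m2^{i(n-1-m)}$ to \eqref{sum1}, and this amount times $e^{-2^ir/\eps}$ to \eqref{sum2}.
\end{proof}

\subsection{Harmonic coordinates}

Let $h$ be a harmonic coordinate, and put $q=\partial_zh$ and $s=\av h$. Testing (H1) with $\chi(z)\phi_k(\tilde x)$ shows that $q_k$ is continuous across the walls and that
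\begin{equation}\label{ode}
q_k'=\omega_k^2h_k\ \text{ on }\Omega,\qquad h_k'=q_k\ \text{ on }\Omega\setminus Z .
\end{equation}
Hence $z\mapsto h(\cdot,z)\in H^1(S\e)$ is smooth in each chamber. By (H2) and (H3), \emph{$q(\cdot,z)$ is a density for each $z\notin Z$}. If $[z-r,z+r]$ lies in a chamber and $k\ge1$, then \eqref{ode} gives
\begin{equation}\label{mid}
q_k(z)=\frac{q_k(z+r)+q_k(z-r)}{2\cosh\omega_kr},\qquad
h_k(z)=\frac{q_k(z+r)-q_k(z-r)}{2\omega_k\sinh\omega_kr}.
\end{equation}
Inserting cut-off functions of $z$ in (H1), we obtain Green's formula
\begin{equation}\label{green}
\int_{a<z<b}\nabla h\cdot\nabla\varphi=\av{q\varphi}(b)-\av{q\varphi}(a),\qquad a<b\text{ in }\Omega\setminus Z,
\end{equation}
for all $\varphi$ that are $H^1$ on bounded parts of $\Omega\e$.

\begin{proof}[Proof of Proposition~\ref{exist}]
The restriction of a harmonic coordinate to a shorter waveguide is again one, so we may assume $\Omega=\R$. Let $Y_N$ be the waveguide over $(-N-1,N+1)$ with only the walls in $(-N,N)$, and let $\Delta_N$ be its Neumann Laplacian. Let $\mathcal K\subset L^2(Y_N)$ be the closed convex cone of functions that are non-decreasing in $z$. We claim that $e^{t\Delta_N}\mathcal K\subset\mathcal K$.

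The form of $-\Delta_N$ is the sum of two closed forms. The first is $\int_{Y_N}|\tn u|^2$, defined on square integrable $H^1(S\e)$-valued functions of $z$. Its semigroup acts on every cross-section by the same positivity preserving operator, so it preserves $\mathcal K$.

The second is $\int_{Y_N}|\partial_zu|^2$. Here, for almost every $\tilde x$, the function $u(\tilde x,\cdot)$ is required to be $H^1$ away from those $p$ for which $\tilde x\notin D_p$. These points cut the line into finitely many intervals, and the semigroup acts on each of them as the Neumann heat semigroup. This semigroup keeps a non-decreasing function non-decreasing, and keeps its values between its initial infimum and supremum on that interval. So it also preserves $\mathcal K$.

The intersection of the two form domains is $H^1(Y_N)$. By Kato's product formula \cite{Ka}, the semigroup of a densely defined sum of two closed non-negative forms, with operators $T_1$ and $T_2$, is the strong limit of $(e^{-tT_1/k}e^{-tT_2/k})^k$ as $k\to\infty$. The claim follows.

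The function $f_N=\sgn(z)\mathbf 1_{\{|z|>N\}}$ lies in $\mathcal K$ and has mean zero. The domain $Y_N$ is connected and $\Delta_N$ has compact resolvent. Hence $h^N=\int_0^\infty e^{t\Delta_N}f_N\,dt$ is well defined, lies in $\mathcal K$, and solves $-\Delta_Nh^N=f_N$. Testing with functions of $z$ gives $\av{\partial_zh^N}=1$ on $(-N,N)$. Thus $h^N$ satisfies (H1)--(H3) over $(-N,N)$.

Fix $a<b$ outside $Z$. By \eqref{mid} and \eqref{sum2}, $\partial_zh^N$ is bounded on the cross-sections $z=a$ and $z=b$, uniformly for large $N$. Apply \eqref{green} with $\varphi=h^N-\mathrm{const}$, and then the trace and Poincar\'e inequalities on $Y=\Omega\e\cap\{a<z<b\}$. This gives $\|\nabla h^N\|_{L^2(Y)}^2\le C_Y\|\nabla h^N\|_{L^2(Y)}$. After subtracting constants, a subsequence of $h^N$ therefore converges weakly in $H^1$ on every bounded part of $\Omega\e$. The limit satisfies (H1)--(H3).
\end{proof}

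\begin{proof}[Proof of Proposition~\ref{local}]
Let $\ell\ge\eps$. Let $h^0$ be a harmonic coordinate of the infinite tube with the single wall at $p$, and define $q^0$ and $s^0$ accordingly. By \eqref{green}, the quantity
\[
\av{q^0h-qh^0}=s-s^0+\av{q^0h^\perp-q(h^0)^\perp}
\]
takes the same value at the two points $z=p\pm\ell/2$. The increment of $s-s^0$ between them is $\beta_p-\beta_p^0$. At these points $|h^\perp|+|(h^0)^\perp|\le C\eps e^{-c\ell/\eps}$, by \eqref{mid} and \eqref{sum2} with $r=\ell/3$. Since $q$ and $q^0$ are densities, the estimate for $\beta_p-\beta_p^0$ follows. For two harmonic coordinates of the one-wall tube the same argument works with arbitrarily large $\ell$, so $\beta_p^0$ is unique.

Now let $j=(\RR^\beta f)'$ and $j^0=(\RR^{\beta^0}f)'$. Both have $H^1(\Omega)$-norm at most $C\|f\|$. On each chamber $I$,
\begin{equation}\label{sob}
\sup_I j^2\le C\ell^{-1}\|j\|^2_{H^1(I)} .
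\end{equation}
Integration by parts gives $((\RR^\beta-\RR^{\beta^0})f,f)=\sum_p(\beta_p-\beta_p^0)j(p)j^0(p)$. Hence $\|\RR^\beta-\RR^{\beta^0}\|\le C\eps\ell^{-1}e^{-c\ell/\eps}$. If $\ell\ge C_0\eps(1+|\ln\eps|)$ with $C_0$ large, this is at most $C\eps^3/\ell\le C\eta$.
\end{proof}

\subsection{The problem at zero energy}

In this subsection $\Omega$ is bounded and $\eta<1$. Let $M\subset\Omega$ be the union of the open middle thirds of the chambers. Define
\[
w=\sum_{k\ge1}\omega_k^{-2}q_k\phi_k,\qquad\text{so that}\qquad \av{\tn w\cdot\tn\varphi}=\av{(q-1)\varphi}\quad\text{for }\varphi\in H^1(S\e).
\]
We apply \eqref{mid} and \eqref{sum2} with $r=\ell/3$ and $m=2$, noting that $\eta\ge\eps^3/\ell$ when $\ell\ge\eps$. This gives
\begin{equation}\label{w}
|w|\le C\eta\ \text{ on }S\e\times M,\qquad \av{|\tn w|^2}=\av{qw}\le C\eta\ \text{ on }M .
\end{equation}

The function $s$ has slope $1$ in the chambers and jumps $\beta_p\ge0$. Let $\zeta:\R\to\overline\Omega$ be the continuous non-decreasing function with $\zeta(s(z))=z$ for $z\in\Omega\setminus Z$. The next lemma shows that a function of $z$ can be replaced by a function of $h$.

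\begin{lemma}\label{replace}
If $\xi\in H^1(\Omega)$ and $\xi'=0$ outside $M$, then
\[
\int\big|\xi(z)-\xi(\zeta(h))\big|^2|\nabla h|^2\le C\eta\|\xi'\|^2 .
\]
\end{lemma}

\begin{proof}
Let $h_-(y)$ and $h_+(y)$ be the infimum and supremum of $h(\cdot,y)$. By \eqref{ode}, $w(\cdot,b)-w(\cdot,a)=\int_a^b(h-s)\,dz$. For $a<b$ in $M$, (H3) and \eqref{w} therefore give
\[
(b-a)h_+(a)\le\int_a^bs\,dz+C\eta,\qquad (b-a)h_-(b)\ge\int_a^bs\,dz-C\eta .
\]
So $h_\pm$ are finite on the open set $M$, and Lemma~\ref{hardy} applies with $K=C\eta$. The function $F(t)=\int_{I_t}|\xi'|\,dy$ thus satisfies $\int_\R F^2dt\le C\eta\|\xi'\|^2$.

Let $z\notin Z$, $t=h(\tilde x,z)$ and $y\in M$. By (H3),
\begin{align*}
z<y<\zeta(t)&\ \Longrightarrow\ h_-(y)\le s(y)\le t\le h(\tilde x,y)\le h_+(y),\\
\zeta(t)<y<z&\ \Longrightarrow\ h_-(y)\le h(\tilde x,y)\le t\le s(y)\le h_+(y).
\end{align*}
In both cases $y\in I_t$. Hence $|\xi(z)-\xi(\zeta(h))|\le F(h)$.

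Finally, let $G\ge0$ be continuous with compact support, and take $\varphi=\int_{-\infty}^hG\,dt$ in \eqref{green}. Since $q$ is a density, we obtain $\int G(h)|\nabla h|^2\le\int_\R G\,dt$. This is an inequality between two measures on $\R$, so it extends to all Borel functions $G\ge0$. Take $G=F^2$.
\end{proof}

For $j\in H^1_0(\Omega)$ we define a continuous function $\hj$ as follows. On a chamber $(a,b)$ it equals $j(a)$ on the first third, equals $j(b)$ on the last third, and is linear in between. Then $\hj$ vanishes near $\partial\Omega$, $\hj=j$ on $Z$, $\hj'=0$ outside $M$, and $\|\hj'\|^2\le3\|j'\|^2$.

\begin{lemma}\label{static}
Let $j\in H_0^1(\Omega)$, and let $v\in H^1(\Omega\setminus Z)$ satisfy $v'=j$ and $[v]_p=\beta_pj(p)$. Then the problem
\begin{equation}\label{U}
(\nabla U,\nabla\varphi)=-(j',\varphi)\qquad\text{for all }\varphi\in H^1(\Omega\e)
\end{equation}
has a solution $U\in H^1(\Omega\e)$ with
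\[
\|\av U-v\|\le C\eta\|j'\|,\qquad \|\tn(U-\hj h)\|^2\le C\eta\|j'\|^2,\qquad \big|\|\nabla U\|^2+(j',v)\big|\le C\eta\|j'\|^2 .
\]
\end{lemma}

\begin{proof}
Since $j'$ has mean zero, \eqref{U} has a solution, unique up to a constant. Let $e_z$ be the axial unit vector, and consider the vector field
\[
Q=(j-\hj)e_z+\hj\,\nabla h+\hj'\,\tn w .
\]
The products of its three terms with $\nabla\varphi$ have the integrals
\[
-\int(j-\hj)'\varphi,\qquad-\int\hj'q\varphi,\qquad\int\hj'(q-1)\varphi .
\]
For the first term we used that $j-\hj$ vanishes at the ends of each chamber. For the second we used (H1) with the test function $\hj\varphi$. Hence $(Q,\nabla\varphi)=-(j',\varphi)$, and $\nabla U$ is the orthogonal projection of $Q$ onto the gradients of $H^1(\Omega\e)$-functions.

Next we compute $\|Q\|$. By (H2) and the definition of $w$,
\[
\|Q\|^2=\|j\|^2-\|\hj\|^2+\int\hj^2|\nabla h|^2+\int(\hj^2)'(q-1)h+\|\hj'\tn w\|^2 .
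\]
By (H1) with the test function $\hj^2h$, the two integrals add up to
\[
-\int_\Omega(\hj^2)'s\,dz=\|\hj\|^2+\sum_p\beta_pj(p)^2 .
\]
Also $-(j',v)=\|j\|^2+\sum_p\beta_pj(p)^2$. Together with \eqref{w}, this gives
\begin{equation}\label{Qnorm}
0\le\|Q\|^2+(j',v)=\|\hj'\tn w\|^2\le C\eta\|j'\|^2 .
\end{equation}

The field $Q$ is close to a gradient. Indeed, the function
\[
\Phi(x)=\int_{L_-}^z(j-\hj)\,dy+\int_0^{h(x)}\hj(\zeta(t))\,dt
\]
lies in $H^1(\Omega\e)$, and $Q-\nabla\Phi=(\hj(z)-\hj(\zeta(h)))\nabla h+\hj'\tn w$. By Lemma~\ref{replace} and \eqref{w},
\begin{equation}\label{Qdist}
\|Q\|^2-\|\nabla U\|^2=\|Q-\nabla U\|^2\le\|Q-\nabla\Phi\|^2\le C\eta\|j'\|^2 .
\end{equation}
The second and third estimates of the lemma follow from \eqref{Qnorm} and \eqref{Qdist}.

To prove the first, let $U_1$ solve \eqref{U} for another function $j_1\in H_0^1(\Omega)$. The bilinear form
\[
\mathfrak d[j,j_1]=(\nabla U,\nabla U_1)-(j,j_1)-\sum_p\beta_pj(p)j_1(p)=(j_1',v-\av U)
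\]
is symmetric, and we have shown that $|\mathfrak d[j,j]|\le C\eta\|j'\|^2$ for every $j$. By polarization, $|\mathfrak d[j,j_1]|\le C\eta\|j'\|\|j_1'\|$. Choose the constant in $U$ so that $v-\av U$ has mean zero, and take $j_1'=v-\av U$.
\end{proof}

\subsection{Proof of Theorems~\ref{th1} and~\ref{th3}}

Replacing $V\e$ by $V$ changes $\RR\e$ by at most $\nu\e$, so we assume $V\e=V$. We also assume $\eta<1$, since otherwise the estimates are trivial.

First let $\Omega$ be bounded. Let $f\in L^2(\Omega)$ with $\|f\|=1$, and put $v=\RR^\beta f$, $j=v'$ and $W=V+1$. Then
\[
j\in H_0^1(\Omega),\qquad [v]_p=\beta_pj(p),\qquad -j'+Wv=f,\qquad \|v\|+\|j\|_{H^1(\Omega)}\le C .
\]
Let $U$ be given by Lemma~\ref{static}. Then $\|\nabla U\|\le C$. We claim that
\begin{equation}\label{Uperp}
\|U^\perp\|\le C\theta .
\end{equation}
For $\ell\le\eps$ this follows from \eqref{poinc}. For $\ell\ge\eps$, let $\Pi$ be the projection onto the transversal modes with $0<\eps\omega_k\le\Lambda$, where $\Lambda\ge1$. Then
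\[
\|U^\perp-\Pi U\|\le C\eps/\Lambda,\qquad \|\Pi(U-\hj h)\|\le C\eps\eta^{1/2}\le C\theta,
\]
the second bound by \eqref{poinc} and Lemma~\ref{static}. On a chamber $(a,b)$,
\[
h_k(z)=\frac{q_k(b)\cosh\omega_k(z-a)-q_k(a)\cosh\omega_k(b-z)}{\omega_k\sinh\omega_k(b-a)} .
\]
Since $\omega_k(b-a)\ge\lambda_S^{1/2}$, it follows that $\int_a^bh_k^2\,dz\le C\omega_k^{-3}(q_k(a)^2+q_k(b)^2)$. The bound \eqref{sum1} holds for $q(\cdot,z)$ inside the chamber, and by continuity at its ends. Hence $\int_{a<z<b}|\Pi h|^2\le C\eps^3g_{n-4}(\Lambda)$. Summing over the chambers with \eqref{sob}, we get $\|\hj\,\Pi h\|^2\le C\eps^3\ell^{-1}g_{n-4}(\Lambda)$. Thus
\[
\|U^\perp\|^2\le C\big(\eps^2\Lambda^{-2}+\eps^3\ell^{-1}g_{n-4}(\Lambda)+\theta^2\big),
\]
and the choice $\Lambda=(\ell/\eps)^{1/\max\{2,n-2\}}$ gives \eqref{Uperp}.

By \eqref{U}, $(\A\e+\Id)U=f+W(U-v)$. Therefore
\begin{equation}\label{ident}
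\RR\e f-v=(\Id-\RR\e W)\big(\av U-v\big)+(\Id-\RR\e W)U^\perp .
\end{equation}
The first term has norm at most $C\eta$, and the second at most $C\theta$. So $\|\RR\e J-J\RR^\beta\|\le C(\theta+\eta)$. In particular,
\[
\|J^*\RR\e P^\perp\|=\|P^\perp\RR\e J\|\le C(\theta+\eta).
\]
Together with \eqref{poinc} and $\eps^2\le\theta$, this proves \eqref{main1}. Now apply $J^*$ to \eqref{ident}. As $W$ commutes with $P^\perp$, the second term becomes $-J^*\RR\e P^\perp WU^\perp$. Its norm is at most $C(\theta+\eta)\theta\le C\eta$. This proves \eqref{main2}.

If $\Omega$ is unbounded, exhaust it by bounded intervals $\Omega^N$ whose ends lie in $Z$ or at distance at least $\ell$ from $Z$. The restrictions of $h$ are harmonic coordinates with the same $\beta_p$. So the estimates hold over $\Omega^N$, uniformly in $N$. For a fixed right-hand side, the solutions of the truncated resolvent equations are bounded in the form norms. Extend them, their derivatives and their jumps by zero. Every weak limit point lies in the form domain of the full problem. It solves that problem, because the restriction of any test function is admissible over $\Omega^N$. Thus both truncated resolvents converge weakly to the full ones, and the estimates pass to the limit.

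Theorem~\ref{th3} follows from \eqref{main2}, \eqref{poinc} and Lemma~\ref{spec}, since both spectra contain $0$. \qed

\subsection{Proof of Theorem~\ref{th2}}

Let $B(r)\subset\R^{n-1}$ be the ball of radius $r$ about the origin. Fix $r_0\in(0,\frac13)$ with $\overline{B(3r_0)}\subset S$ and $|B(3r_0)|\le|S|/2$.

\subsubsection{The lower bound $c\theta$}

An $(\eps,\eps)$-waveguide is an $(\eps,\ell)$-waveguide for every $\ell\le\eps$, so we may assume $\ell\ge\eps$. Let $N=\lfloor1/\ell\rfloor+1$, and divide $\Omega=(0,N\ell)$ into $N$ chambers of length $\ell$. Note that $1\le N\ell\le2$. All windows are $B(\eps r)$, where $r=r_0$ if $n=2$ and $r=r_0(\eps/\ell)^{1/(n-2)}$ if $n\ge3$. Since $P^\perp J=0$, it suffices to show that $\|P^\perp\RR\e J\|\ge c\theta$.

We first show that $\lambda_2(\A\e)\ge c$. Let $\tau=2(n-1)/(n-2)$ for $n\ge3$, and $\tau=2$ for $n=2$. For $u\in H^1(\Omega\e)$, the rescaled Sobolev trace and Poincar\'e inequalities give
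\[
\av{|u^\perp(\cdot,p\pm0)|^\tau}^{2/\tau}\le C\eps\int_{|z-p|<\eps}|\nabla u|^2 .
\]
The two traces of $u$ agree on the window. Averaging over it and using H\"older's inequality, we get
\[
[\av u]_p^2\le C\eps r^{2-n}\int_{|z-p|<\eps}|\nabla u|^2\le C\ell\int_{|z-p|<\eps}|\nabla u|^2 .
\]
Hence $\sum_p|[\av u]_p|\le C\|\nabla u\|$, and the oscillation of $\av u$ on $\Omega$ is at most $C\|\nabla u\|$. With \eqref{poinc}, this gives $\lambda_2(\A\e)\ge c$.

Let $f$ be the function of mean zero that is constant on each chamber and has $[f]_p=\ell$ for all $p\in Z$. Then $\frac1{16}\le\|f\|^2\le1$. Put $u=\RR\e f$ and $j=\av{\partial_zu}$. Testing with functions of $z$ shows that $j\in H_0^1(\Omega)$ and $j'=\av u-f$. Therefore
\begin{equation}\label{flux}
\ell\sum_pj(p)=-(j',f)=\|f\|^2-(\RR\e f,f)\ge c,\qquad\text{so}\qquad\sum_pj(p)^2\ge\frac c\ell .
\end{equation}

Choose a smooth radial function $\chi:\R^n\to[0,1]$ with $\chi=1$ for $|x|\le r$, $\chi=0$ for $|x|\ge3r_0$, and
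\[
\|\chi\|^2_{H^2(\R^n)}\le C/g_{n-4}(1/r).
\]
For $n\le3$ a fixed function will do. For $n\ge5$ take a fixed cut-off function of $|x|/r$. For $n=4$ take one of $\ln(|x|/r)/\ln(3r_0/r)$.

Put $\chi_p(x)=\chi(\tilde x/\eps,(z-p)/\eps)$ and $\alpha=1-\av{\chi_p}(p)\ge\frac12$. The function $(\chi_p^\perp-\alpha)\mathbf 1_{\{z>p\}}$ vanishes on the window at $p$, so it lies in $H^1(\Omega\e)$. We test the equation for $u$ with it and integrate by parts, using $\partial_z\chi_p=0$ at $z=p$. The result is
\[
\int_{p<z<p+\eps}u^\perp(1-\Delta)\chi_p=\alpha\int_p^{N\ell}j'\,dz=-\alpha j(p).
\]
Also $\|(1-\Delta)\chi_p\|^2\le C\eps^{-3}/g_{n-4}(1/r)$. We square, apply the Cauchy--Schwarz inequality, and sum over $p$. By \eqref{flux},
\[
\|u^\perp\|^2\ge c\,\eps^3\ell^{-1}g_{n-4}(1/r)\ge c\,\theta^2 .
\]

\subsubsection{The lower bound $c\eta$}

Let $n\ge3$ and $0<d\le r_0\eps$. Put $\kappa=\kappa(d)=\eps^2g_{n-3}(\eps/d)$, and suppose $\kappa\le1$. Divide $\Omega=(0,d)$ into $N$ equal chambers, and let all windows be $B(d)$. We claim that for $f\in L^2(\Omega)$
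\begin{align}
(\RR\e f,f)&\le C_1\kappa\|f\|^2&&\text{if $f$ has mean zero},\label{up}\\
(\RR\e f,f)&\ge c_1\kappa\|f\|^2&&\text{if $f$ is constant on each chamber},\label{low}
\end{align}
with constants $c_1\le C_1$ that do not depend on $N$.

Let $\mu$ be the uniform density on $B(d)$. Then $d^2\av{\mu^2}=d^2\sup\mu\le C\kappa$. By \eqref{sum1} with $\Lambda=\eps/d$,
\[
\sum_{k\ge1}\omega_k^{-2}\mu_k^2\le C\kappa+d^2\av{\mu^2}\le C\kappa .
\]
So $\|\av{\mu u}-\av u\|^2\le C\kappa\|\nabla u\|^2$ for $u\in H^1(\Omega\e)$. No wall cuts the cylinder $B(d)\times(0,d)$. If $\bar u$ is the mean of $u$ over this cylinder, the Poincar\'e inequality there gives
\[
\|\av{\mu u}-\bar u\|^2\le Cd^2\sup\mu\,\|\nabla u\|^2\le C\kappa\|\nabla u\|^2 .
\]
With \eqref{poinc} we get $\|u-\bar u\|^2\le C_1\kappa\|\nabla u\|^2$, which implies \eqref{up}.

Let $\psi(\tilde x)$ equal $0$ on $B(d)$, equal $1$ outside $B(3r_0\eps)$, and be harmonic in between. Then $\av\psi\ge\frac12$ and $\av{|\tn\psi|^2}\le C/\kappa$. If $f$ is constant on each chamber, then $f\psi\in H^1(\Omega\e)$. Now \eqref{low} follows from $(\RR\e f,f)\ge(f,f\psi)^2/\|f\psi\|^2_{H^1(\Omega\e)}$.

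Fix $N>1+8C_1/c_1$ and suppose $\kappa\le\kappa_0:=\min\{1,1/(4C_1)\}$. Put $\RR'=(\A'+\Id)^{-1}$. We show that
\begin{equation}\label{nonlocal}
\|\RR\e J-J\RR'\|>c_1\kappa/2 .
\end{equation}
Assume the contrary. The functions of mean zero form a reducing subspace for $\A'$. By \eqref{up}, $\RR'\le2C_1\kappa\le\frac12$ on this subspace. Thus $\A'\ge1$ there, all strengths $\beta'_p$ of $\A'$ are finite, and the inverse $G$ of $\A'$ on this subspace satisfies $\RR'\le G\le2\RR'$.

Let $e_i$ be the $L^2$-normalized indicator function of the $i$th chamber, and let $f_i=e_i-e_{i+1}$. The primitives $F_i(z)=\int_0^zf_i\,dy$ are non-negative, and $(Gf_i)'=-F_i$. Hence
\[
(Gf_i,f_k)=\int_\Omega F_iF_k\,dz+\sum_p\beta_p'F_i(p)F_k(p)\ge0,
\]
where the sum is over the interaction points of $\A'$. Since $\sum_{i<N}f_i=e_1-e_N$, we obtain with \eqref{low}
\[
8C_1\kappa\ge\big(G(e_1-e_N),e_1-e_N\big)\ge\sum_{i<N}(\RR'f_i,f_i)\ge(N-1)c_1\kappa .
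\]
This contradicts the choice of $N$, so \eqref{nonlocal} holds.

To finish, let $K=K(S)$ be large. If $\eta\le K\theta$, the first example proves the theorem. Otherwise $n\ge3$, $\ell<\eps<1/K$ and $g_{n-3}(\eps/\ell)>K$. For large $K$ this implies $N\ell\le r_0\eps$ and $\kappa(r_0\eps)\le\kappa_0$. By continuity there is $d\in[N\ell,r_0\eps]$ with
\[
\kappa(d)=\min\{\kappa_0,\kappa(N\ell)\}\ge c\eta .
\]
With this $d$ the second example is an $(\eps,\ell)$-waveguide, and \eqref{nonlocal} proves the theorem. \qed

\subsection{Proof of Theorem~\ref{th4}}

The superscript $\infty$ refers here to $\beta=\infty$. Let $e\in H^1(\Omega\setminus\{0\})$ be defined by $\mathfrak a^\infty[v,e]+(v,e)=[v]_0$ for all $v\in H^1(\Omega\setminus\{0\})$. Then $[e]_0>0$, and substitution in the form shows that
\[
\RR^\beta f=\RR^\infty f-\frac{(f,e)}{\beta+[e]_0}\,e .
\]
Hence $\|\RR^\beta-\RR^{\beta^0}\|$ lies between $cE$ and $CE$. The restriction of a harmonic coordinate of the infinite tube is a harmonic coordinate of $\Omega\e$. So Theorem~\ref{th1} gives \eqref{two-sided}. The estimate \eqref{new} follows from \eqref{beta-cap}, \eqref{two-sided} and the bound $\gamma\e\le C/\eps$.

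It remains to prove \eqref{beta-cap}. We dilate by $1/\eps$. From now on $\phi_k$ and $\omega_k$ refer to $S$, and integrals are over $S\times\R$ with the usual Lebesgue measure. The window becomes $D'=(d\e/\eps)\tilde D\times\{0\}$, which lies in a fixed compact subset of $S\times\R$. Fix $\chi\in C_0^\infty(S\times\R)$ equal to $1$ near that subset.

Let $h$ be a harmonic coordinate of the dilated infinite tube. Its mean jump is $\rho=\beta^0/\eps$. Replacing $h$ by its odd part in $z$, we may assume that $h$ is odd. Then it vanishes on $D'$. Each $q_k$ is bounded, by \eqref{sum1}, so \eqref{ode} gives
\[
H:=\sgn(z)h=\frac\rho2+H_0,\qquad H_0=|z|-\sum_{k\ge1}\omega_k^{-1}q_k(0)e^{-\omega_k|z|}\phi_k .
\]

Let $\psi$ be the capacitary potential of $D'$, taken in the disc of radius $1/\eps$ if $n=2$. Its Dirichlet integral is $\mathcal C=\eps|S|\gamma\e$. The function $\psi/\mathcal C$ is the Green potential of a probability measure on $\overline{D'}$. For $n=2$ the Green function of the disc is, in complex notation,
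\[
\frac1{2\pi}\big(|\ln\eps|-\ln|x-y|+\ln|1-\eps^2x\bar y|\big).
\]
Therefore
\[
\Psi:=\frac{1-\psi}{\mathcal C}=A-\Gamma_0,\qquad A=\begin{cases}\mathcal C^{-1},&n\ge3,\\ \mathcal C^{-1}-\frac1{2\pi}|\ln\eps|,&n=2,\end{cases}
\]
where $\Gamma_0$ and each of its derivatives are bounded on $\operatorname{supp}\nabla\chi$, uniformly for small $\eps$.

Both $H$ and $\Psi$ vanish on $D'$. By (H1), $\int\nabla H\cdot\nabla(\chi\Psi)=0$. Since $\tilde D$ is Lipschitz, $\chi H$ is an $H^1$-limit of functions vanishing near $\overline{D'}$, so $\int\nabla\Psi\cdot\nabla(\chi H)=0$. Moreover $\int\nabla\Psi\cdot\nabla\chi=-1$, and \eqref{green} with $\varphi=\sgn(z)(\chi-1)$ gives $\int\nabla H\cdot\nabla\chi=-2|S|$. Combining these four identities, we get
\[
0=\int\nabla\chi\cdot(\Psi\nabla H-H\nabla\Psi)=-2|S|A+\frac\rho2+\int\nabla\chi\cdot(H_0\nabla\Gamma_0-\Gamma_0\nabla H_0).
\]
After an integration by parts this reads
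\begin{equation}\label{rho}
\rho=4|S|A-2\int H_0F,\qquad F=\Gamma_0\Delta\chi+2\nabla\chi\cdot\nabla\Gamma_0 .
\end{equation}
The functions $F$ form a bounded set in $C_0^\infty(S\times\R)$, so $|F_k(z)|\le C_m\omega_k^{-m}$ for every $m$. By \eqref{sum1} and \eqref{weyl}, the last integral is therefore $O(1)$. Multiplying \eqref{rho} by $\eps$ gives \eqref{beta-cap}. \qed

\begin{remark}\label{sharp}
Each rate in \eqref{new} is attained. By \eqref{beta-cap} and \eqref{two-sided}, the error has exact order $\eps|\ln\eps|$ if $n=2$ and $\gamma\e\equiv\gamma\in(0,\infty)$. It has exact order $\gamma\e^{-1}$ if $\gamma=\infty$, $\gamma\e\to\infty$ and $\gamma\e\eps|\ln\eps|\to0$.

Now let $n\ge3$ and $\gamma\e\equiv\gamma\in(0,\infty)$, so that $D'$ shrinks to the origin. Apply \eqref{green} to $\xi(\tilde x)\mathbf 1_{\{z>0\}}$, with $\xi$ smooth and zero on the window. This shows that the densities $q(\cdot,z)$ concentrate on $\overline{D'}$ as $z\to+0$. Hence $q_k(0)\to\phi_k(0)$ as $\eps\to0$, and $H_0\to-2|S|\mathcal G$ as distributions. Here $\mathcal G$ is the Neumann Green function of $S\times\R$ with pole at the origin and $\av{\mathcal G}=-|z|/(2|S|)$. Also $\Gamma_0$ tends to the fundamental solution $\Gamma$, so $F\to F^0=\Delta(\chi\Gamma)+\delta_0$ in $C_0^\infty$.

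We have $\int\Gamma F^0=\int\operatorname{div}(\Gamma^2\nabla\chi)=0$, and $\mathcal G-\Gamma$ is harmonic. So \eqref{rho} yields
\[
\beta^0=\frac4\gamma+4|S|\varrho_S\,\eps+o(\eps),\qquad\varrho_S=(\mathcal G-\Gamma)(0).
\]
The error therefore has exact order $\eps$ whenever $\varrho_S\ne0$. By reflection, $\varrho_S>0$ if $S$ is a box and the origin is close enough to the centre of one face.
\end{remark}

\end{document}
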